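# Higher-Order Games with Costs and Rewards, One Order at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Parys (2021) lowers the order of a recursion scheme by one, at an exponential price, while keeping the winner of the generated parity game. We give a transformation, also of exponential price, that keeps much more. Up to one exponential, it preserves the trade-off between the total cost of a winning strategy and any number of rewards collected by that strategy. No safety assumption is needed. As a consequence, deciding whether all rewards can be made arbitrarily large at bounded cost is $n$-EXPTIME-complete for schemes of order $n$. This problem contains model checking and the simultaneous unboundedness problem. It also contains the question whether, in a higher-order word language, the number of $a$'s is bounded by a function of the number of $b$'s.

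We then prove that the natural further extension is impossible. If cost is measured on the worst play instead of in total, boundedness is undecidable already at order 2. Hence model checking of recursion schemes against alternating B-automata is undecidable, which answers a question of Barozzini, Clemente, Colcombet, and Parys.

## 1 Introduction

Recursion schemes model the control flow of higher-order programs, and two decidability results underlie their analysis. The first concerns regular properties: finding the winner of a parity game generated by a scheme of order $n$ is $n$-EXPTIME-complete [12, 10]. The second concerns quantities: the *simultaneous unboundedness problem*, or diagonal problem, is decidable [7, 13]. It asks whether a language has words in which all letters of a given set occur arbitrarily often. Decidable logics with unbounding quantifiers were built on these two results [14, 1].

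Parys [15] approached the first result through a transformation that lowers the order of a scheme by one and preserves the winner. He suggested that a similar transformation might solve simultaneous unboundedness. The ideal outcome of this programme would be an order reduction for *cost games*, in which Eve must win while keeping counters bounded on every play. These are the acceptance games of alternating B-automata. Barozzini, Clemente, Colcombet, and Parys [2] solved them for *safe* schemes, in which, roughly, no argument contains a parameter of order lower than its own. They left the general case open.

In this paper we extend the theorem of [15] to games with *costs* and *rewards* (Theorem 3.1). The cost of a strategy is the total number of costly nodes it can reach. Its reward for a letter $a$ is the largest number of $a$'s on a play it allows. One step of our transformation changes these quantities by at most an exponential, and the size of the scheme grows exponentially. After $n$ steps we can decide whether Eve has winning strategies of bounded cost with all rewards arbitrarily large.

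Without costs, this gives the transformation suggested in [15]. In that case decidability alone also follows by combining reflection [4] with [7]. With costs, decidability is to our knowledge new, even for word languages. It settles, for letter counts, the domination problem in the sense of Colcombet [8]. We also obtain a gap property: if some function of the cost bounds the least reward, then an $n$-fold exponential function does.

Our second result shows that the full extension to cost games is false (Theorem 6.1). With one counter, no resets, and a trivial parity condition, these games are undecidable for schemes of order 2. This order is the least possible, since schemes of order 1 are safe. The diagonal problem for trees from [2] is undecidable at order 2 as well.

Several ingredients come from earlier work. Letting Eve make a declaration that Adam may challenge goes back to Walukiewicz [17]. Removing trailing ground arguments, and analysing this through extended trees, follows [15]. Following one path per letter comes from [7], where the order is also lowered step by step, and counting branching points is the idea behind the flags of [13]. Our proof is independent of the correctness proof in [15], whose construction needs a repair for unsafe schemes (Remark 3.3).

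## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, $\exp_0(x)=x$, and $\exp_{n+1}(x)=2^{\exp_n(x)}$.

**Recursion schemes.** Types are built from the ground type $\mathsf o$ using $\to$. The type $\alpha_1\to\dots\to\alpha_k\to\mathsf o$ has *arity* $k$ and *order* $\max_i(\mathrm{ord}(\alpha_i)+1)$, with $\mathrm{ord}(\mathsf o)=0$. Each type has a unique presentation
$$\alpha=\alpha_1\to\dots\to\alpha_k\Rightarrow \mathsf o^\ell\to\mathsf o\qquad(k=0\text{ or }\alpha_k\ne\mathsf o),$$
where $\Rightarrow$ is an ordinary arrow that marks the start of the $\ell$ *trailing* ground arguments. We put $\mathrm{gar}(\alpha)=\ell$, and apply $\mathrm{ord}$ and $\mathrm{gar}$ to terms through their types.

Terms are built from typed nonterminals and variables by application and by node constructors $\langle\lambda,K_1,\dots,K_k\rangle$. Here $\lambda$ is a label, and the $K_i$ and the result have type $\mathsf o$. A *scheme* $\mathcal G$ has finitely many nonterminals, a starting nonterminal $X_0$ of type $\mathsf o$, and one rule $X\,y_1\dots y_k\to R$ for each nonterminal $X$. The term $R$ is ground and uses only the variables $y_i$.

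A ground term $X\,K_1\dots K_k$ reduces to $R[\bar K/\bar y]$. If $M$ reduces in finitely many steps to $\langle\lambda,K_1,\dots,K_k\rangle$, then it generates the tree $\mathsf{BT}(M)=\langle\lambda,\mathsf{BT}(K_1),\dots,\mathsf{BT}(K_k)\rangle$. Otherwise it generates the leaf $\bot$ defined below. We put $\mathsf{BT}(\mathcal G)=\mathsf{BT}(X_0)$.

The order of $\mathcal G$ is the largest order of a nonterminal, and $|\mathcal G|$ is the total length of the rules. By $A_{\mathcal G}$ we denote the largest arity of a type occurring within the type of a nonterminal.

**Games with costs and rewards.** Fix a number $d\ge1$ of priorities, a set $\Gamma$ of $s$ letters, and a mark $\diamond\notin\Gamma$. Both $d$ and $s$ count towards the input size. A *game scheme* uses labels $(\wp,p,C)$ with an owner $\wp\in\{\mathrm{Eve},\mathrm{Adam}\}$, a priority $p\in[d]$, and a set $C\subseteq\Gamma\cup\{\diamond\}$. A node is *costly* if $\diamond\in C$, and is an *$a$-node* if $a\in C$.

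A play starts at the root, and the owner of the current node chooses a child. The owner of a leaf loses. Eve wins an infinite play if the greatest priority seen infinitely often is even. We put $\top=\langle\mathrm{Adam},1,\emptyset\rangle$ and $\bot=\langle\mathrm{Eve},1,\emptyset\rangle$.

A *$\sigma$-path* is a finite path consistent with the strategy $\sigma$. It starts at the root unless stated otherwise. For a strategy $\sigma$ of Eve, let

- $\mathrm{cost}(\sigma)$ be the number of costly nodes that lie on $\sigma$-paths, and
- $\mathrm{rew}_a(\sigma)$ be the supremum of the numbers of $a$-nodes on single $\sigma$-paths.

The set $\mathrm{Val}(\mathcal G)$ consists of the pairs $(c,m)\in\mathbb N\times\mathbb N^\Gamma$ for which Eve has a winning strategy $\sigma$ in $\mathsf{BT}(\mathcal G)$ with $\mathrm{cost}(\sigma)\le c$ and $\mathrm{rew}_a(\sigma)\ge m_a$ for all $a$. We call $\mathcal G$ *relatively unbounded* if
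$$\exists c\ \forall m\quad (c,m)\in\mathrm{Val}(\mathcal G).$$

With no letters and no costly nodes, this says that Eve wins. For a nondeterministic scheme generating a word language $L$, give all choices to Eve, use priority 1 everywhere, and end words with $\top$. Winning strategies then correspond to derivations of words, and relative unboundedness is simultaneous unboundedness. If $\Gamma=\{a\}$ and the occurrences of $b$ are made costly, it says that no function $f$ satisfies $|w|_a\le f(|w|_b)$ for all $w\in L$.

We order priorities by Eve's preference: $\dots\preceq3\preceq1\preceq2\preceq4\preceq\cdots$. The operation $\max$ is $\preceq$-monotone in each argument. Hence so is the $\limsup$ of a sequence of priorities.

## 3 Transformation

Put $g=(d+1)(s+1)^s$. Our main theorem is the following.

**Theorem 3.1.** *Every game scheme $\mathcal G$ of order $n\ge1$ can be transformed into a game scheme $\mathcal G^\dagger$ of order $n-1$, with the same $d$ and $\Gamma$, such that:*

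- *(a) if $(c,m)\in\mathrm{Val}(\mathcal G)$, then $\big(2c+s,\ (\lceil\log_2(m_a+1)\rceil)_{a\in\Gamma}\big)\in\mathrm{Val}(\mathcal G^\dagger)$;*
- *(b) if $(c,m)\in\mathrm{Val}(\mathcal G^\dagger)$, then $(3^c,m)\in\mathrm{Val}(\mathcal G)$;*
- *(c) Eve wins in $\mathsf{BT}(\mathcal G^\dagger)$ if and only if she has a winning strategy of finite cost in $\mathsf{BT}(\mathcal G)$.*

*The size of $\mathcal G^\dagger$ is at most $|\mathcal G|\cdot g^{O(A_{\mathcal G})}$, it is computable in time polynomial in this bound, and $A_{\mathcal G^\dagger}\le g^{O(A_{\mathcal G})}$.*

For $s=0$ and no costly nodes, item (c) is the theorem of [15], with the same size bound up to the constant in the exponent. To return to the format used there, erase the marks and replace leaves by loops.

**Corollary 3.2.** *For each $n\ge1$, relative unboundedness of game schemes of order $n$ is $n$-EXPTIME-complete. It is decidable in polynomial time when $n$, $A_{\mathcal G}$, $d$, and $s$ are fixed. If $s\geq 1$ and $\mathcal G$ is not relatively unbounded, then one can compute $K$ such that*
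$$\min_{a\in\Gamma}m_a\le\exp_n\big(K(c+1)\big)\qquad\text{for all }(c,m)\in\mathrm{Val}(\mathcal G).$$

**Intuitions.** Consider an application $K\,L$ in which $L$ is a trailing argument. Eve declares in which ways a play in the *body* $K$ may arrive at the *argument* $L$. Adam either checks the declaration in the body, or accepts it and moves to the argument. The body therefore needs only the declaration, and $L$ can be removed from its parameters.

All costly nodes of a strategy of finite cost lie in a finite initial part of the game, together with one finite path per letter. We call this part *active* and the remainder *quiet*. In the quiet part only priorities matter.

In the active part, Eve moves one *token* per letter along its path. If the path for $a$ crosses the body and continues in the argument, she sends a token into both. The token in the body must arrive at that very argument, which proves that rewards collected in the argument are real.

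This cuts one path into two branches, so we emit an extra $a$ whenever Eve promises an $a$ on both. A path with $m$ occurrences of $a$ then still yields a branch with $\log_2(m+1)$ of them. Costs pose the opposite problem, since an argument is paid for once but may be used many times. We therefore charge for each original node at which the active part branches.

**Formal definition.** We assume that constructors have at most two children and that every right-hand side starts with a constructor. Lemma 4.1 shows that this is no restriction.

A *declaration* is a pair $(D,\mathcal B)$, where $D\subseteq[d]$ is $\preceq$-upward closed and $\mathcal B$ is a family of pairwise disjoint subsets of $\Gamma$. The empty set may belong to $\mathcal B$. The set $D$ lists the greatest priorities allowed on the way to a quiet arrival. The family $\mathcal B$ lists the token sets allowed at an active arrival. Let $\Delta$ be the set of declarations.

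*Events* form the monoid $\mathbb M=[d]\times2^\Gamma$, with product $(\max,\cup)$ and unit $\mathbf 1=(1,\emptyset)$. They act on declarations by
$$(D,\mathcal B)\cdot(p,B)=\big(\{r\in[d]\mid\max(p,r)\in D\},\ \{B'\in\mathcal B\mid B'\cap B=\emptyset\}\big).$$
The event $(p,B)$ says that priority $p$ was seen and that the tokens in $B$ were assigned to a more recent argument.

The set $Q$ of *states* contains the *quiet* state $\star$ and the *active* states $(S,F,O)$ with $F,O\subseteq S\subseteq\Gamma$. Here $S$ is the set of tokens present. Tokens in $F$ may stop at a node, while the others must reach an argument. A token $a\in O$ still owes an occurrence of $a$. The initial state is $q_0=(\Gamma,\Gamma,\emptyset)$.

We now define *gadgets*. These are finite trees with holes of the forms $\mathit{child}_i(e,q')$, $\mathit{body}(\delta,e,q')$, and $\mathit{arg}(e,q')$, where $e\in\mathbb M$, $q'\in Q$, and $\delta\in\Delta$. The phrase "Eve chooses" denotes a node labelled $(\mathrm{Eve},1,\emptyset)$ with one child for each legal choice.

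For the quiet state:

- $\mathrm{Var}_\star(D,\mathcal B)$ is $\top$ if $1\in D$, and $\bot$ otherwise.
- $\mathrm{Node}_\star$, for a label $(\wp,p,C)$ and $k$ children, is $\bot$ if $\diamond\in C$. Otherwise it is a node labelled $(\wp,p,\emptyset)$ with children $\mathit{child}_i((p,\emptyset),\star)$ for $i\in[k]$.
- In $\mathrm{Sub}_\star$, Eve chooses an upward closed set $D$. A node labelled $(\mathrm{Adam},1,\emptyset)$ follows. Its children are $\mathit{body}((D,\emptyset),\mathbf 1,\star)$ and, for each $p\in D$, the tree $\langle\mathrm{Eve},p,\emptyset,\mathit{arg}((p,\emptyset),\star)\rangle$.

For an active state $q=(S,F,O)$:

- $\mathrm{Var}_q(D,\mathcal B)$ is $\top$ if $S\in\mathcal B$ and $F=O=\emptyset$, and $\bot$ otherwise.
- In $\mathrm{Node}_q$, for a label $(\wp,p,C)$ and $k$ children, Eve chooses sets $I\subseteq J\subseteq[k]$ and pairwise disjoint sets $S_i\subseteq S$ for $i\in I$. We require that $J=[k]$ if $\wp=\mathrm{Adam}$, that $|J|=1$ if $\wp=\mathrm{Eve}$, and that
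$$S\setminus\textstyle\bigcup_{i\in I}S_i\ \subseteq\ F\setminus(O\setminus C).$$
A node of Adam with priority 1 follows. It carries the letters $C\cap S$, and it is costly exactly when $\diamond\in C$ or $|I|=2$. Its children are
  - $\mathit{child}_i(\mathbf 1,(S_i,\ F\cap S_i,\ (O\setminus C)\cap S_i))$ for $i\in I$, and
  - $\mathit{child}_i(\mathbf 1,\star)$ for $i\in J\setminus I$.
- In $\mathrm{Sub}_q$, Eve chooses a declaration $\delta=(D,\mathcal B)$ with $D\in\{\emptyset,[d]\}$ and $B:=\bigcup\mathcal B\subseteq S$. In the same move she chooses $O'\subseteq S$ and $O''\subseteq B$ with $O\subseteq O'\cup O''$. A node labelled $(\mathrm{Adam},1,O'\cap O'')$ follows. Its children are
  - $\mathit{body}(\delta,(1,B),(S,\ F\setminus B,\ O'))$,
  - $\mathit{arg}(\mathbf 1,(B',\ F\cap B',\ O''\cap B'))$ for each $B'\in\mathcal B$, and
  - $\mathit{arg}(\mathbf 1,\star)$ if $D=[d]$.

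For a type $\alpha$, let $\mathcal I_\alpha=\mathbb M\times\Delta^{\mathrm{gar}(\alpha)}\times Q$, listed in a fixed order. Define
$$(\alpha_1\to\dots\to\alpha_k\Rightarrow\mathsf o^\ell\to\mathsf o)^\dagger=(\alpha_1^\dagger)^{|\mathcal I_{\alpha_1}|}\to\dots\to(\alpha_k^\dagger)^{|\mathcal I_{\alpha_k}|}\to\mathsf o .$$
By induction, $\mathrm{ord}(\alpha^\dagger)=\max(0,\mathrm{ord}(\alpha)-1)$.

We allow declarations to occur in terms as constants of type $\mathsf o$. For such a term $M$ of type $\alpha$, and for $(e,\bar\delta,q)\in\mathcal I_\alpha$, we define a term $\mathsf{tr}(M;e,\bar\delta,q)$ of type $\alpha^\dagger$. It represents $M$ in state $q$, with the event $e$ applied to the constants inside $M$, and with trailing arguments $\bar\delta$. The empty list is $\varepsilon$.

1. $\mathsf{tr}(X;e,\bar\delta,q)=X_{\bar\delta,q}$, a new nonterminal.
2. $\mathsf{tr}(y;e,\bar\delta,q)=y_{e,\bar\delta,q}$, a new variable.
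3. $\mathsf{tr}(\delta;e,\varepsilon,q)=\mathrm{Var}_q(\delta\cdot e)$.
4. $\mathsf{tr}(\langle\lambda,K_1,\dots,K_k\rangle;e,\varepsilon,q)$ is the gadget $\mathrm{Node}_q$ for $\lambda$ and $k$, with each $\mathit{child}_i(e',q')$ replaced by $\mathsf{tr}(K_i;ee',\varepsilon,q')$.
5. If $\mathrm{ord}(K)=1$, then $\mathsf{tr}(K\,L;e,\bar\delta,q)$ is $\mathrm{Sub}_q$, with each $\mathit{body}(\delta,e',q')$ replaced by $\mathsf{tr}(K;ee',(\delta,\ \bar\delta\cdot e'),q')$ and each $\mathit{arg}(e',q')$ replaced by $\mathsf{tr}(L;ee',\varepsilon,q')$.
6. If $\mathrm{ord}(K)\ge2$ and $L$ has type $\beta$, then
$$\mathsf{tr}(K\,L;e,\bar\delta,q)=\mathsf{tr}(K;e,\bar\delta,q)\ \big(\mathsf{tr}(L;ee',\bar\delta',q')\big)_{(e',\bar\delta',q')\in\mathcal I_\beta}.$$

Consider a rule $X\,y_1\dots y_k\,x_1\dots x_\ell\to R$ with $\ell=\mathrm{gar}(X)$, where $y_i$ has type $\alpha_i$. For all $\bar\delta\in\Delta^\ell$ and $q\in Q$, the scheme $\mathcal G^\dagger$ has the rule
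$$X_{\bar\delta,q}\ (y_{1,\iota})_{\iota\in\mathcal I_{\alpha_1}}\dots(y_{k,\iota})_{\iota\in\mathcal I_{\alpha_k}}\ \to\ \mathsf{tr}(R[\bar\delta/\bar x];\mathbf 1,\varepsilon,q).$$
Its starting nonterminal is $(X_0)_{\varepsilon,q_0}$.

**Remark 3.3.** Indexing variables by events matters already for parity games. It plays the role of rank-awareness in [3] and of the priority annotations in [10]. The construction printed in the arXiv version of [15] has no such index, and it fails on the unsafe scheme
$$\mathsf S\to\mathsf F\,\mathsf S,\qquad\mathsf F\,z\to\mathsf G\,(\mathsf H\,z),\qquad\mathsf G\,y\to\langle\mathrm{Eve},2,y\,\mathsf S\rangle,\qquad\mathsf H\,z\,x\to z.$$
This scheme generates a single branch of priority 2, so Eve wins. In [15], however, $\mathsf H\,z$ is translated using the declaration that $z$ had on entering $\mathsf F$. The priority 2 later produced by $\mathsf G$ is never credited to $z$. Eve can thus defend only the declaration 1 for $\mathsf F\,\mathsf S$, and Adam wins by accepting it forever. The step that fails is the substitution lemma [15, Lemma D.2]. The statement of the theorem there is unaffected, as Theorem 3.1 shows.

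## 4 Complexity

We first split large rules, much as in [15].

**Lemma 4.1.** *In polynomial time one can replace $\mathcal G$ by a scheme with the same order and the same set $\mathrm{Val}$, of size $O((A_{\mathcal G}+1)^2|\mathcal G|)$ and with arities at most $2A_{\mathcal G}$, such that:*

- *constructors have at most two children, and every right-hand side starts with one;*
- *each branch of the syntax tree of a right-hand side has length $O(A_{\mathcal G}+1)$ and enters the argument of an application at most twice.*

*Proof.* Split wide constructors using unmarked nodes of priority 1 with the same owner.

Next consider a rule $X\,\bar y\to R$. For each subterm $L$ of $R$ that is an argument or a child of a constructor, introduce a nonterminal $Y_L$, and put $Y_R=X$. Give each of these the rule $Y_L\,\bar y\,\bar x\to\langle\mathrm{Eve},1,\emptyset,L'\,\bar x\rangle$. Here $\bar x$ supplies the missing arguments of $L$, and $L'$ is $L$ with each immediate argument or child $N$ replaced by $Y_N\,\bar y$.

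The syntactic bounds are immediate. In the generated tree we only insert finitely many unmarked nodes of priority 1 between original nodes, and replace divergence by a losing infinite branch. Neither change affects $\mathrm{Val}$. ∎

We can now bound the size in Theorem 3.1. The sets $\mathbb M$, $\Delta$, $Q$ and all gadgets have size $g^{O(1)}$. Hence $|\mathcal I_\alpha|\le g^{O(A_{\mathcal G})}$, which bounds both the new arities and the number of copies of each rule. Cases 4 and 5 copy an immediate subterm $g^{O(1)}$ times. Case 6 copies the operator once and the argument $g^{O(A_{\mathcal G})}$ times. By the last item of Lemma 4.1, each subterm is therefore copied $g^{O(A_{\mathcal G})}$ times in total.

The following observation will be used twice. Let $\sigma$ witness $(c,m)\in\mathrm{Val}(\mathcal G)$, where $\mathcal G$ is as in Lemma 4.1. For each $a$, choose a $\sigma$-path $\pi_a$ with at least $m_a$ $a$-nodes. The *skeleton* consists of the root, these paths, and all $\sigma$-paths to costly nodes. Call a node of the skeleton *special* if it is costly or has two children in the skeleton. There are at most $\max(1,c+s)$ leaves in the skeleton, so
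$$\text{the skeleton has at most }2c+s\text{ special nodes.}\tag{1}$$

A scheme of order 0 as in Lemma 4.1 describes a finite game graph, whose vertices are its occurrences of constructors.

**Lemma 4.2.** *For such a graph with $N$ vertices, relative unboundedness is decidable in time $\mathrm{poly}(N)\cdot2^{\mathrm{poly}(d,s)}$. It holds as soon as some $(c,m)\in\mathrm{Val}$ satisfies $m_a>(N+1)(2c+s+1)$ for all $a$.*

*Proof.* Let $W$ be the set of vertices from which Eve wins with cost 0. Finding $W$ amounts to solving a parity game, which takes time $\mathrm{poly}(N)\cdot2^{\mathrm{poly}(d)}$ [5]. Call a nonempty closed walk *cheap* if it has no costly vertex and, whenever it leaves a vertex of Adam, the unused edge (if any) leads to $W$. Let $\mathcal U$ be the least set of pairs $(v,S)$, with $S\subseteq\Gamma$, closed under these rules.

1. $(v,\emptyset)\in\mathcal U$ for $v\in W$.
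2. If $v$ is Eve's and $(v',S)\in\mathcal U$ for a successor $v'$, then $(v,S)\in\mathcal U$.
3. If $v$ is Adam's, with successors $v_1,\dots,v_k$, and all $(v_i,S_i)\in\mathcal U$, then $(v,\bigcup_iS_i)\in\mathcal U$.
4. If $(v,S)\in\mathcal U$ and a cheap walk from $v$ contains an $a$-node, then $(v,S\cup\{a\})\in\mathcal U$.

This set is computable within the stated time. By induction on the rules, $(v,S)\in\mathcal U$ implies that from $v$ Eve can make all rewards in $S$ arbitrarily large at bounded cost. For rule 4, she first repeats the cheap walk as often as needed, and wins at no cost if Adam deviates. Thus $(v_0,\Gamma)\in\mathcal U$, for the initial vertex $v_0$, implies relative unboundedness.

Conversely, take $(c,m)$ as in the statement, and a skeleton for it. By (1), deleting the special nodes cuts $\pi_a$ into at most $2c+s+1$ segments. One segment has more than $N$ $a$-nodes, and two of them lie over the same vertex. Every node reached by $\sigma$ outside the skeleton lies over $W$, so the walk between these two nodes is cheap. Now apply rules 1–3 along the skeleton from the leaves upwards, and rule 4 at the node found for each $a$. This derives $(v_0,\Gamma)$. ∎

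*Proof of Corollary 3.2.* By (a) and (b), the transformation preserves relative unboundedness in both directions. After $n$ steps we have a graph with $N\le|\mathcal G|\cdot\exp_n(\mathrm{poly}(A_{\mathcal G},d,s))$ vertices, and Lemma 4.2 gives the upper bounds. Hardness holds already for parity games, by [12] and the polynomial product construction of [15, Appendix A].

For the last claim, $n$ applications of (a) turn $(c,m)$ into a pair $(c',m')$ with $c'\le2^n(c+s)$ and $m_a\le\exp_n(m'_a)$. If $\mathcal G$ is not relatively unbounded, Lemma 4.2 gives $m'_a\le(N+1)(2c'+s+1)$ for some $a$. ∎

## 5 Correctness

We first present $\mathsf{BT}(\mathcal G)$ by a tree in which trailing arguments are shared. We then show that $\mathsf{BT}(\mathcal G^\dagger)$ arises from this tree by inserting gadgets. Finally we transfer strategies, first in the quiet state and then in the active ones.

**Extended trees.** An *extended tree* is a possibly infinite tree with three kinds of nodes:

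- *ordinary* nodes $\langle\lambda,T_1,\dots,T_k\rangle$ with $k\le2$;
- ground variables $z$;
- *substitutions* $T\{U/z\}$, which bind $z$ in the body $T$ but not in the argument $U$.

Its *arena* has moves from an ordinary node to its children, from a substitution to its body, and from a bound variable to the argument of its binder. Moves of the last two kinds are *silent*, and the nodes they leave have priority 1 and no marks. A path that ends in a free variable $z$ *exits to* $z$. Strategies in an arena may depend on the history.

Let $M$ be a term of type $\mathsf o^\ell\to\mathsf o$ whose variables are all ground, and let $\bar z$ be a list of $\ell$ ground variables. We define an extended tree $E(M,\bar z)$ by corecursion.

- $E(z,\varepsilon)=z$.
- $E(\langle\lambda,K_1,\dots,K_k\rangle,\varepsilon)=\langle\lambda,E(K_1,\varepsilon),\dots,E(K_k,\varepsilon)\rangle$.
- $E(K\,L,\bar z)=E(K,(z,\bar z))\{E(L,\varepsilon)/z\}$ if $\mathrm{ord}(K)=1$, where $z$ is fresh.
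- Otherwise $M=X\,\bar K$ with $\mathrm{gar}(X)=\ell$. If the rule for $X$ is $X\,\bar y\,\bar x\to R$, then $E(M,\bar z)=E(R[\bar K/\bar y,\bar z/\bar x],\varepsilon)$.

The last clause is always followed by the second, so the definition is productive. Put $E_{\mathcal G}=E(X_0,\varepsilon)$.

**Lemma 5.1.** *Unfolding the arena of $E_{\mathcal G}$ and contracting silent moves gives $\mathsf{BT}(\mathcal G)$.*

*Proof.* To a node $v$ created for $(M,\bar z)$ assign a closed term $t(v)$. It is obtained from $M\,\bar z$ by replacing each variable $z$ with $t(u)$, where $u$ is the root of the argument of the binder of $z$. This is well founded, because $u$ has fewer variables in scope than $v$.

Silent moves preserve $t$. If $v$ is ordinary, with label $\lambda$ and children $v_i$, then $t(v)$ reduces in at most one step to $\langle\lambda,t(v_1),\dots,t(v_k)\rangle$.

Finally, sequences of silent moves are finite. A move from a variable shrinks the scope. A move into a body shortens $M$ and never leads to a variable. ∎

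**Transforming extended trees.** Let $Z$ assign declarations to the free variables of an extended tree. Events act on $Z$ pointwise. We define a game tree $\mathsf{tr}^{\mathsf t}(T,Z,q)$ by corecursion.

- For a variable $z$ it is $\mathrm{Var}_q(Z(z))$.
- For $\langle\lambda,T_1,\dots,T_k\rangle$ it is $\mathrm{Node}_q$, with $\mathit{child}_i(e,q')$ replaced by $\mathsf{tr}^{\mathsf t}(T_i,Z\cdot e,q')$.
- For $T\{U/z\}$ it is $\mathrm{Sub}_q$, with $\mathit{body}(\delta,e,q')$ replaced by $\mathsf{tr}^{\mathsf t}(T,(Z\cdot e)[z\mapsto\delta],q')$ and $\mathit{arg}(e,q')$ replaced by $\mathsf{tr}^{\mathsf t}(U,Z\cdot e,q')$.

**Lemma 5.2.** $\mathsf{BT}(\mathcal G^\dagger)=\mathsf{tr}^{\mathsf t}(E_{\mathcal G},\emptyset,q_0)$.

*Proof.* Write $M\cdot e$ for the result of applying $e$ to all constants of $M$. We need two identities, the first for terms $M$ without variables:
$$\mathsf{tr}(M\cdot e;e',\bar\delta,q)=\mathsf{tr}(M;ee',\bar\delta,q),\tag{2}$$
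$$\mathsf{tr}(R[\bar K/\bar y];\iota)=\mathsf{tr}(R;\iota)\big[\mathsf{tr}(K_i;\iota')/y_{i,\iota'}\text{ for all }i,\iota'\big].\tag{3}$$
Both follow by structural induction, simultaneously for all indices. For a constant, (2) is the law $(\delta\cdot e)\cdot e'=\delta\cdot ee'$. For $R=y_i$, both sides of (3) equal $\mathsf{tr}(K_i;\iota)$. In the compound cases both sides use the same clause, since the choice between cases 5 and 6 depends only on types.

Let $M[Z]$ be $M$ with each variable $z$ replaced by the constant $Z(z)$. We claim that
$$\mathsf{BT}\big(\mathsf{tr}(M[Z];\mathbf 1,Z(\bar z),q)\big)=\mathsf{tr}^{\mathsf t}(E(M,\bar z),Z,q).\tag{4}$$
It suffices to show that both sides start with the same gadget, whose holes are filled with the two sides of further instances of (4). Then they agree to every depth.

For a variable this is immediate. For a constructor it follows from (2). For $M=K\,L$ with $\mathrm{ord}(K)=1$, the holes $\mathit{arg}$ are also handled by (2). On the left, the hole $\mathit{body}(\delta,e,q')$ contains
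$$\mathsf{tr}\big(K[Z];e,(\delta,\ Z(\bar z)\cdot e),q'\big)=\mathsf{tr}\big(K[Z'];\mathbf 1,Z'(z,\bar z),q'\big),\qquad Z'=(Z\cdot e)[z\mapsto\delta],$$
as required. Finally, for $M=X\,\bar K$, one reduction in $\mathcal G^\dagger$ together with (3) turns the term on the left into $\mathsf{tr}(M'[Z];\mathbf 1,\varepsilon,q)$, where $M'=R[\bar K/\bar y,\bar z/\bar x]$. This is the constructor case.

The lemma is (4) for $M=X_0$. ∎

**Transforming strategies.** Write $Z(z)=(D_z,\mathcal B_z)$. Call $Z$ *plain* if every $D_z$ is $\emptyset$ or $[d]$. Events do not change these two sets. A strategy $\sigma$ of Eve in the arena of $T$ is *quiet for $Z$* if:

- no $\sigma$-path meets a costly node;
- $\sigma$-paths exit only to variables $z$ with $D_z=[d]$;
- Eve wins all $\sigma$-plays that do not exit.

**Lemma 5.3.** *For plain $Z$, Eve wins in $\mathsf{tr}^{\mathsf t}(T,Z,\star)$ if and only if she has a strategy in $T$ that is quiet for $Z$.*

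*Proof.* Quiet strategies are the winning strategies of a parity game on the arena, in which costly nodes and free variables end the play. Parity games with finitely many priorities are positionally determined, also on infinite graphs [18]. So the winner from the root has a positional winning strategy $\sigma$. We show that the same player wins in $\mathsf{tr}^{\mathsf t}(T,Z,\star)$.

The *leader* of a path is the greatest priority on it, not counting its last node. For a substitution node $v$, let $R_v$ be the set of leaders of $\sigma$-paths from $v$ to the root of its argument. The winner follows $\sigma$ at ordinary nodes, and acts at $v$ as follows.

- If the winner is Eve, she declares the upward closure $D$ of $R_v$.
- If the winner is Adam and Eve declares $D$, he moves to the argument through some $p\in D\cap R_v$. If there is no such $p$, he enters the body.

Consider a resulting play. Replace each move to an argument through a priority $p$ by a $\sigma$-path to that argument with leader $p'$. We can take $p'\preceq p$ in Eve's case and $p'=p$ in Adam's case. As $\sigma$ is positional, we obtain a sequence of moves in the arena consistent with $\sigma$.

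If the play is infinite, the winner wins it by monotonicity of $\limsup$. If it ends at an ordinary node or a free variable, its outcome is the same in both games.

It remains to consider a play that ends at a variable bound at some node $v$, where Eve declared $D$. Let $p$ be the greatest priority seen since then. By the definition of the action, the final leaf is $\top$ exactly when $p\in D$. The corresponding path in the arena from $v$, extended by the move to the argument, has a leader $p'\in R_v$. In Eve's case $p'\preceq p$, so $p\in D$. In Adam's case $p'=p$ and $D\cap R_v=\emptyset$, so $p\notin D$. ∎

Now let $Z$ be plain and let $q=(S,F,O)$. A *witness* for $(T,Z,q)$ consists of a strategy $\sigma$ of Eve in the arena of $T$, a finite nonempty prefix-closed set $P$ of $\sigma$-paths, and paths $\pi_a\in P$ for $a\in S$, subject to four conditions.

- **(W1)** Eve wins every $\sigma$-play that does not exit, and every $\sigma$-path ending in a costly node is in $P$.
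- **(W2)** Suppose a $\sigma$-path $\pi$ exits to $z$. If $\pi\in P$, then $\{a\in S\mid\pi_a=\pi\}\in\mathcal B_z$. Otherwise $D_z=[d]$.
- **(W3)** The path $\pi_a$ ends in an ordinary node if $a\in F$, and exits otherwise. If $a\in O$, it contains an $a$-node.
- **(W4)** Each maximal element of $P$ ends in an ordinary node or exits.

Once a path has left $P$, the rest of $\sigma$ meets no costly node and exits only to variables with $D_z=[d]$. We measure a witness by three quantities:

- $r_a$ is the number of $a$-nodes on $\pi_a$, with $r_a=0$ for $a\notin S$;
- $\beta$ is the number of paths in $P$ that end in a costly node or have two one-step extensions in $P$;
- $\mu$ is the number of paths in $P$ that end in a costly node or exit.

Note that a transformed tree in state $\star$ has no marks at all, and one in state $(S,F,O)$ has no letters outside $S$.

**Lemma 5.4.** *From a witness for $(T,Z,q)$ one obtains a winning strategy $\rho$ of Eve in $\mathsf{tr}^{\mathsf t}(T,Z,q)$ with $\mathrm{cost}(\rho)\le\beta$ and $2^{\mathrm{rew}_a(\rho)}\ge r_a+1$ for all $a$.*

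*Proof.* We use induction on $|P|$.

*Variable.* If $T=z$, then (W2) and (W3) give $S\in\mathcal B_z$ and $F=O=\emptyset$. The tree is $\top$, and all $r_a$ are 0.

*Ordinary node.* Eve takes for $J$ the children allowed by $\sigma$, and for $I$ those entered by $P$. She takes for $S_i$ the tokens whose paths enter child $i$. This is legal by (W3). For $i\in I$, the witness restricts to a witness for child $i$, and we apply the induction hypothesis. For $i\in J\setminus I$ we apply Lemma 5.3.

The chosen node of the gadget is costly exactly when the one-node path is counted in $\beta$, which gives the bound on cost. If the root is an $a$-node with $a\in S$, both the reward and $r_a$ grow by one, which preserves their inequality.

*Substitution.* Let $T=V\{U/z\}$. An *arrival* is a $\sigma$-path that ends in an occurrence of $z$. For an arrival $\pi\in P$, put
$$B_\pi=\{a\in S\mid\pi\text{ is a prefix of }\pi_a\}.$$
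No arrival is a proper prefix of another, so these sets are pairwise disjoint. Let $\mathcal B$ be their family and $B$ their union. Put $D=[d]$ if some arrival lies outside $P$, and $D=\emptyset$ otherwise.

Let $r'_a$ and $r''_a$ count the $a$-nodes of $\pi_a$ in $V$ and in $U$. Put $O'=\{a\mid r'_a>0\}$ and $O''=\{a\mid r''_a>0\}$. These data form a legal choice for Eve. We consider each move of Adam.

- *The body.* Truncate $\sigma$, $P$, and the paths $\pi_a$ at the occurrences of $z$. This gives a witness for $\big(V,\ (Z\cdot(1,B))[z\mapsto(D,\mathcal B)],\ (S,F\setminus B,O')\big)$. Condition (W2) holds for $z$ by construction. It holds for the other variables because tokens exiting to them from $V$ are not in $B$. The remaining conditions are inherited.
- *The argument with $B'\in\mathcal B$.* Choose one arrival $\pi\in P$ with $B_\pi=B'$. By (W4), $P$ continues after $\pi$, and by (W3) so do the paths $\pi_a$ for $a\in B'$. The part of the witness after $\pi$ is a witness for $(U,Z,(B',F\cap B',O''\cap B'))$.
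- *The argument in state $\star$.* Then some arrival lies outside $P$, and the part of $\sigma$ after it is quiet in $U$.

The induction hypothesis and Lemma 5.3 provide winning strategies in all these subtrees. The smaller witnesses use disjoint parts of $P$, so the costs sum to at most $\beta$.

If one of $r'_a,r''_a$ is zero, the other part already provides the required reward. Otherwise the gadget emits $a$, and
$$2^{\mathrm{rew}_a(\rho)}\ge2\max(r'_a+1,\ r''_a+1)\ge r_a+1.\qquad∎$$

**Lemma 5.5.** *Every winning strategy $\rho$ of Eve in $\mathsf{tr}^{\mathsf t}(T,Z,q)$ has finite cost, and yields a witness for $(T,Z,q)$ with $\mu\le3^{\mathrm{cost}(\rho)}$ and $r_a\ge\mathrm{rew}_a(\rho)$ for all $a$.*

*Proof.* Active gadgets use only priority 1, and the quiet state is never left. By König's lemma, $\rho$ reaches finitely many active gadgets, so $c=\mathrm{cost}(\rho)$ is finite. We use induction on the number of these gadgets.

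*Variable.* The leaf is $\top$, so $S\in\mathcal B_z$ and $F=O=\emptyset$. The one-node path gives a witness with $\mu=1$.

*Ordinary node.* Let $\rho$ choose $I$, $J$, and $(S_i)_{i\in I}$. Combine the inductive witnesses for $i\in I$ with quiet strategies for $i\in J\setminus I$, given by Lemma 5.3. Tokens outside $\bigcup_iS_i$ get the one-node path. Legality of the choice gives (W3), and the other conditions and the bounds on $r_a$ are inherited.

If the chosen node of the gadget is not costly, then the root of $T$ is not costly and $|I|\le1$, so $\mu\le3^c$. Otherwise $\mu\le1+2\cdot3^{c-1}\le3^c$.

*Substitution.* Let $T=V\{U/z\}$, and let $\rho$ choose $(D,\mathcal B)$, $O'$, and $O''$, with $B=\bigcup\mathcal B$. By induction we have a witness $w_V$ for the body and a witness $w_{B'}$ in $U$ for each $B'\in\mathcal B$. If $D=[d]$, Lemma 5.3 also gives a quiet strategy in $U$.

Eve plays according to $w_V$ until a path $\pi$ arrives at $z$. If $\pi$ belongs to the path set of $w_V$, then by (W2) its token set is some $B'\in\mathcal B$, and she continues with $w_{B'}$. Otherwise $D=[d]$, and she continues quietly. Let $P$ consist of the root, the paths of $w_V$, and the extensions of each arrival of the first kind by the paths of the corresponding $w_{B'}$.

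Consider a token $a\in B'\in\mathcal B$. Since $a\notin F\setminus B$, its path in $w_V$ exits. The event $(1,B)$ has removed every set containing $a$ from the declarations of the other variables. So this path exits to $z$, and its token set is $B'$. We define $\pi_a$ by appending the path of $a$ in $w_{B'}$. A token $a\in S\setminus B$ cannot exit to $z$, by (W2), and keeps its path from $w_V$.

Condition (W1) holds because the parity condition ignores finite prefixes. Each exiting path of $P$ has the token set that its last part has in $w_V$ or $w_{B'}$, which gives (W2). Condition (W3) follows from the choice of states and from $O\subseteq O'\cup O''$. Condition (W4) is inherited.

Each path counted in $\mu(w_V)$ either stays one counted path or is replaced by $\mu(w_{B'})$ of them for some $B'$. Therefore
$$\mu\le\mu(w_V)\cdot\max\big(\{1\}\cup\{\mu(w_{B'})\mid B'\in\mathcal B\}\big)\le3^c.$$
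Finally, write $r_a=r'_a+r''_a$ for the parts in $V$ and $U$. By induction, $\mathrm{rew}_a(\rho)$ is at most $\max(r'_a,r''_a)$, plus one if $a\in O'\cap O''$. In the latter case both parts are positive by (W3). So $\mathrm{rew}_a(\rho)\le r_a$ in either case. ∎

*Proof of Theorem 3.1.* By Lemma 5.1, a witness for $(E_{\mathcal G},\emptyset,q_0)$ gives a winning strategy in $\mathsf{BT}(\mathcal G)$ with cost $\mu$ and rewards at least $r_a$. Conversely, for $(c,m)\in\mathrm{Val}(\mathcal G)$, a skeleton gives a witness with $r_a\ge m_a$ and, by (1), with $\beta\le2c+s$. In view of Lemma 5.2, Lemma 5.4 proves (a), Lemma 5.5 proves (b), and together they prove (c). The order and the size were computed in Sections 3 and 4. ∎

## 6 Undecidability

The cost in Theorem 3.1 is summed over the whole strategy, whereas cost games bound it on each play separately. Call a closed ground term *$N$-bounded* if, in the tree it generates, Eve has a winning strategy under which every play meets at most $N$ costly nodes. Call a scheme *play-bounded* if its starting nonterminal is $N$-bounded for some $N$.

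**Theorem 6.1.** *Play-boundedness is undecidable for game schemes of order 2, even if $\Gamma=\emptyset$ and Eve wins every play.*

We reduce from the *periodic tiling problem*, which is undecidable [9]. Its input is a finite nonempty set $\Theta$ with relations $H,V\subseteq\Theta^2$. It asks whether there are $p\ge1$ and $t\colon(\mathbb Z/p)^2\to\Theta$ such that $(t(i,j),t(i+1,j))\in H$ and $(t(i,j),t(i,j+1))\in V$ for all $i,j$.

**Closed sets of vectors.** An *operation* is a map $f\colon\mathbb N^k\times\mathbb N^k\to\mathbb N^k$ whose output coordinates are expressions built from the input coordinates and $0$ using $\max$ and $+1$. Operations are monotone for the componentwise order. A *requirement* is a finite nonempty set of operations.

Given finitely many requirements, call $Y\subseteq\mathbb N^k$ *closed* if $\bar0\in Y$ and, for every requirement $r$ and all $u,w\in Y$, some $f\in r$ satisfies $f(u,w)\in Y$.

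**Lemma 6.2.** *It is undecidable whether given requirements admit a finite closed set.*

*Proof.* We first show that requirements can compare coordinates of maximal vectors. An *atom* is an inequality $x+\epsilon\le y$, where $\epsilon\in\{0,1\}$ and each of $x,y$ is a coordinate of $u$ or of $w$. Its operation returns the vector to which $y$ belongs, with $y$ replaced by $\max(y,x+\epsilon)$. The result equals that vector if the atom holds, and is strictly larger otherwise. So, for maximal $u,w\in Y$, the result lies in $Y$ exactly when the atom holds.

The negation of an atom is again an atom. Hence any Boolean combination $\varphi(u,w)$ of comparisons is a conjunction of nonempty disjunctions of atoms. Turn each disjunction into the requirement consisting of the operations of its atoms. Then all pairs of maximal elements of a closed set satisfy $\varphi$.

The rest resembles the encoding of commuting functions by database dependencies [6]. Let $k=8+|\Theta|$. A vector $u$ has four fields $u^0,u^{\mathrm e},u^{\mathrm n},u^{\mathrm{ne}}\in\mathbb N^2$, meant to name a cell and its east, north, and north-east neighbours. It also has one coordinate per tile. Let $\theta(u)$ be the first tile whose coordinate is largest; this is definable by comparisons. Take for $\varphi(u,w)$ the conjunction of
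$$w^0\ge u^{\mathrm e}\ \Rightarrow\ \big(w^0=u^{\mathrm e}\ \wedge\ w^{\mathrm n}=u^{\mathrm{ne}}\ \wedge\ (\theta(u),\theta(w))\in H\big),$$
$$w^0\ge u^{\mathrm n}\ \Rightarrow\ \big(w^0=u^{\mathrm n}\ \wedge\ w^{\mathrm e}=u^{\mathrm{ne}}\ \wedge\ (\theta(u),\theta(w))\in V\big).$$
To the requirements for $\varphi$ add $\{f_{\mathrm e}\}$ and $\{f_{\mathrm n}\}$. The vector $f_{\mathrm e}(u,w)$ has $u^{\mathrm e}$ in its first field and zeros elsewhere, and $f_{\mathrm n}$ is defined likewise with $u^{\mathrm n}$.

Suppose a periodic tiling exists. Number its cells $1,\dots,p^2$, and give cell $i$ the name $(i,p^2-i)$. These names are pairwise incomparable. For each cell, form the vector with the intended four names, with 1 at its tile and 0 at the other tiles. Let $M$ be the set of these vectors, and let $Y$ be its downward closure, which is finite. All pairs from $M$ satisfy $\varphi$, and $f_{\mathrm e}$ and $f_{\mathrm n}$ map them into $Y$. So every requirement is met for $u,w\in M$, and by monotonicity for $u,w\in Y$.

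Conversely, let $Y$ be finite and closed, and let $M$ be its nonempty set of maximal elements. Put $X=\{u^0\mid u\in M\}$. For each $x\in X$ choose $u_x\in M$ with $u_x^0=x$, and define $h(x)=u_x^{\mathrm e}$ and $v(x)=u_x^{\mathrm n}$.

Some $w\in M$ lies above $f_{\mathrm e}(u_x,u_x)$. By $\varphi$ we get $w^0=h(x)$, so $h(x)\in X$. Likewise $v(x)\in X$. Applying $\varphi$ to $(u_x,u_{h(x)})$ and to $(u_x,u_{v(x)})$ gives
$$v(h(x))=u_x^{\mathrm{ne}}=h(v(x)),$$
and shows that the tiles of these pairs are related by $H$ and by $V$, respectively.

Since $X$ is finite, some $p\geq1$ satisfies $h^{2p}=h^p$ and $v^{2p}=v^p$. For any $x\in X$, the formula $t(i,j)=\theta(u_{h^{p+i}v^{p+j}(x)})$ now defines a periodic tiling. ∎

**The game.** Write $\mathsf E$ and $\mathsf A$ for the unmarked labels of Eve and Adam, and $\mathsf A^\diamond$ for the costly label of Adam, all with priority 2. *Numerals* are the finite terms built from
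$$0=\langle\mathsf A\rangle,\qquad x+1=\langle\mathsf A^\diamond,x\rangle,\qquad\max(x,y)=\langle\mathsf A,x,y\rangle.$$
The value of a numeral is the largest number of costly nodes that Adam can visit in it. Each operation is written as a $k$-tuple of such expressions.

Given the requirements, consider the following scheme of order 2. Here $\kappa$ has type $\mathsf o^k\to\mathsf o$, the tuples $\bar u$ and $\bar w$ consist of $k$ ground variables each, and $r$ ranges over the requirements.
$$\begin{aligned}
\mathsf{Start}&\to\mathsf{Gen}\ \mathsf{Check},\\
\mathsf{Check}\ \bar u&\to\langle\mathsf A,u_1,\dots,u_k\rangle,\\
\mathsf{Gen}\ \kappa&\to\langle\mathsf A,\ \kappa\,\bar0,\ \mathsf{Gen}\,(\mathsf{First}\ \kappa)\rangle,\\
\mathsf{First}\ \kappa\ \bar u&\to\langle\mathsf A,\ \kappa\,\bar u,\ \mathsf{Gen}\,(\mathsf{Second}\ \kappa\ \bar u)\rangle,\\
\mathsf{Second}\ \kappa\ \bar u\ \bar w&\to\big\langle\mathsf A,\ \kappa\,\bar w,\ \big(\langle\mathsf E,(\kappa\,f(\bar u,\bar w))_{f\in r}\rangle\big)_r\big\rangle.
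\end{aligned}$$
In $\mathsf{Gen}\ \kappa$ the players produce a vector and pass it to the continuation $\kappa$. Using continuations to fix a choice before its result is copied is a known technique [11, 16]. The argument $\mathsf{Second}\ \kappa\ \bar u$ is what makes the scheme unsafe.

**Lemma 6.3.** *This scheme is play-bounded if and only if there is a finite closed set.*

*Proof.* *Continuations* are the closed terms given by $K::=\mathsf{Check}\mid\mathsf{First}\,K\mid\mathsf{Second}\,K\,\bar u$, where $\bar u$ is a tuple of numerals. Costly nodes occur only inside numerals. A numeral is entered only from $\mathsf{Check}$, and only Adam moves in it. Therefore $N$-boundedness of $K\,\bar u$ depends on $\bar u$ only through its vector of values.

Let $Y$ be finite and closed. Whenever Adam picks a requirement, Eve picks an operation whose result is in $Y$. This maintains the invariant that all tuples stored in or passed to continuations have values in $Y$. So no play meets more costly nodes than the largest coordinate occurring in $Y$.

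Conversely, let $\mathsf{Start}$ be $N$-bounded. For a continuation $K$, let $Y(K)$ be the set of values of the tuples $\bar u$ for which $K\,\bar u$ is $N$-bounded. Adam may always choose the first child in the last two rules, so
$$Y(\mathsf{First}\,K)\subseteq Y(K)\qquad\text{and}\qquad Y(\mathsf{Second}\,K\,\bar u)\subseteq Y(K).\tag{5}$$

Call $K$ *good* if $\mathsf{Gen}\,K$ is $N$-bounded. The continuation $\mathsf{Check}$ is good, and $Y(\mathsf{Check})=\{0,\dots,N\}^k$ is finite. Choose a good $K$ for which $Y=Y(K)$ has the least cardinality. We show that $Y$ is closed.

By the rule for $\mathsf{Gen}$, we have $\bar0\in Y$, and $\mathsf{First}\,K$ is good. By (5) and minimality, $Y(\mathsf{First}\,K)=Y$.

Now let $u,w\in Y$, represented by numerals $\bar u,\bar w$. Then $\mathsf{First}\,K\,\bar u$ is $N$-bounded, so $\mathsf{Second}\,K\,\bar u$ is good. By (5) and minimality again, $Y(\mathsf{Second}\,K\,\bar u)=Y$. Hence $\mathsf{Second}\,K\,\bar u\,\bar w$ is $N$-bounded. For each requirement $r$, Eve therefore has some $f\in r$ for which $K\,f(\bar u,\bar w)$ is $N$-bounded, that is, $f(u,w)\in Y$. ∎

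Lemmas 6.2 and 6.3 prove Theorem 6.1.

**Corollary 6.4.**

1. *There is a fixed alternating B-automaton, with one counter and no resets, for which model checking of order-2 schemes is undecidable.*
2. *No algorithm, whatever its complexity, turns game schemes of order 2 into game schemes of order 1, or into safe ones of any order, while preserving play-boundedness.*
3. *For nondeterministic schemes of order 2, it is undecidable whether for every $N$ some generated finite tree has at least $N$ occurrences of a given letter on every branch. This is the diagonal problem for trees of [2], with one letter.*

*Proof.* For item 1, split wide constructors so that the alphabet is fixed. The automaton lets the owner of each node choose a child, and increments its counter at costly nodes.

For item 2, recall that acceptance by an alternating B-automaton is decidable for trees generated by safe schemes [2]. Play-boundedness is such a property, and schemes of order 1 are safe.

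For item 3, read Adam's unmarked inner nodes as nondeterministic choices. Read all other nodes as output symbols, with $\mathsf A^\diamond$ as the given letter. If $\mathsf{Start}$ is not $N$-bounded, then by determinacy of reachability games Adam can force more than $N$ costly nodes. All these plays end inside numerals, so by König's lemma his strategy is a finite generated tree with more than $N$ letters on each branch. Conversely, such a tree refutes $N$-boundedness. ∎

## 7 Final remarks

Order reduction can preserve the parity condition, total cost, and rewards on the best plays, all at once and for all recursion schemes. Neither measure can be replaced by its worst-play version: Theorem 6.1 excludes this for costs, and Corollary 6.4(3), with the players exchanged, excludes it for rewards.

Two questions remain open. We do not know whether the height $n$ of the tower in Corollary 3.2 is optimal. We also do not settle whether downward closures of tree languages are computable for unsafe schemes. Corollary 6.4 shows only that the route through the diagonal problem for trees, which works for safe schemes [2], is not available in general.
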